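\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Attainable Work Distributions on Nishimori Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the work performed while a $\pm J$ spin glass is annealed from the Nishimori line.
The known fluctuation theorem gives the backward work distribution in terms of the forward one, but leaves the latter almost free.
We determine which forward distributions occur.
For every graph, monotone protocol and dynamics with detailed balance, the exponentiated work lies, in the convex order, between its quasi-static value and that of a sudden quench, for which the work is binomial.
On the hypercubic lattice these bounds are complete.
Among dynamics that may carry an auxiliary variable, a function is a limiting generating function of the disorder-averaged work if and only if it is convex and lies between the two extremes.
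For heat-bath dynamics we also prove the large-deviation property, which was previously assumed, and show that slow annealing reaches the quasi-static extreme uniformly in the system size.
\end{abstract}
\maketitle

\section{Introduction}
Fluctuation theorems compare the probability of a process with that of its time reversal \cite{ECM,GC,LS,CJPS}.
For a system driven out of equilibrium they take the form of the Crooks relation \cite{Crooks}.
Its integral is the Jarzynski equality \cite{Jarzynski}, which also underlies annealed importance sampling \cite{Neal}.

Ohzeki and Nishimori found that the disorder-averaged Jarzynski equality contains no unknown free energy when the process starts on the Nishimori line \cite{ON}.
Versions with external fields and related inequalities followed \cite{OKN,Yamaguchi}.
Ohzeki then obtained a fluctuation theorem for the averaged work distribution, and one of the same form for the free energy difference \cite{Ohzeki}.
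That study leaves three points open.
First, the theorem fixes a ratio of two distributions, and says little about either of them.
Second, the large-deviation property is assumed.
Third, the work is identified with the free energy difference in the quasi-static limit.
This is clear at fixed size, but rate functions require the size to diverge first, and the relaxation time may diverge with it.

In the present study we settle these points.
Our main result replaces the single necessary relation by a necessary and sufficient description.
We bound the whole work distribution from both sides, and we construct a dynamics for every convex generating function that the bounds allow.
We then treat the second and third points for heat-bath dynamics, at all finite temperatures.

Our bounds are expressed in the convex order, which goes back to the comparison of statistical experiments \cite{Blackwell,Strassen}.
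This order and the related Lorenz curves have been applied to single-shot work and state conversion \cite{Egloff,CG}, and to Monte Carlo objectives \cite{MF}.
We compare tests one step at a time, as in Ref.~\cite{Egloff} and in the group-privacy argument of Ref.~\cite{DRS}.
For closed quantum systems, an inequality for the mean energy under monotone driving is known \cite{Callison}.
Recent error bounds for annealed importance sampling concern particular kernels or assume mixing \cite{GTC,PCB}.
To our knowledge, neither the comparison with the sudden quench for arbitrary dynamics nor its converse has appeared before.

Section II fixes the model, and \S III recalls the previous result.
We derive the bounds in \S IV and prove their converse in \S V.
Heat-bath dynamics is treated in \S VI, and \S VII concludes.
Two technical estimates are proved in the appendices.

\section{Model and gauge symmetry}
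On a finite graph with $N$ spins and $N_B$ bonds, let
\begin{equation}
H(\mathbf S|\tau)=-\sum_{\langle ij\rangle}\tau_{ij}S_iS_j .
\end{equation}
The signs $\tau_{ij}=\pm1$ are independent, with probabilities $e^{\beta_p\tau_{ij}}/(2\cosh\beta_p)$.
We write $\pi_\beta=e^{-\beta H}/Z(\beta;\tau)$ for the equilibrium distribution, and $\beta F=-\log Z$.

A protocol is a sequence $\beta_0,\dots,\beta_T\ge0$.
Except in \S IV\,D it is monotone, and $\Delta\beta=\beta_T-\beta_0\neq0$.
The state of the system is $x=(\mathbf S,\xi)$.
The auxiliary variable $\xi\in[0,1]$ carries no energy, and in equilibrium it is uniform and independent of $\mathbf S$.
Ordinary spin dynamics ignore $\xi$, and we need it only in \S V.

The initial state $x_0$ is in equilibrium at $\beta_0$, and $x_{t+1}$ is drawn from a kernel $P_t(\cdot|x_t,\tau)$.
We call the dynamics \emph{admissible} if each $P_t$ satisfies detailed balance at $\beta_t$ and is invariant under the gauge transformation
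$\tau_{ij}\to\tau_{ij}\sigma_i\sigma_j$, $S_i\to\sigma_iS_i$ \cite{Nishimori,Ozeki}.
Neither locality nor ergodicity is required.
As in Ref.~\cite{Ohzeki}, the (pseudo) work is
\begin{equation}
Y=\sum_{t=0}^{T-1}(\beta_{t+1}-\beta_t)H(\mathbf S_{t+1}|\tau).
\end{equation}
The average over trajectories is $\langle\cdots\rangle$.
The average over $\tau$ on the Nishimori line $\beta_p=\beta_0$ is $[\cdots]$, and $\mathrm{Pr}$ refers to both averages together.

For gauge-invariant quantities we may replace the distribution of $\tau$ by its average over all gauges, which is proportional to $Z(\beta_0;\tau)$.
The pair $(\tau,\mathbf S_0)$ then has the distribution $\mu_{\beta_0}$, where
\begin{equation}
\mu_\beta(\tau,\mathbf S)=\frac{e^{-\beta H(\mathbf S|\tau)}}{2^N(2\cosh\beta)^{N_B}} .
\end{equation}
Under $\mu_\beta$ the variables $u_{ij}=\tau_{ij}S_iS_j$ are independent with mean $\tanh\beta$, and they are independent of the uniformly distributed $\mathbf S$.
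The kernel $P_t$ keeps $\tau$ fixed and leaves $\mu_{\beta_t}$ invariant.

\section{Fluctuation theorem for spin glasses}
\subsection{Previous result}
It is convenient to shift the work by a constant,
\begin{equation}
\Sigma=Y+c,\qquad c=N_B\log\frac{\cosh\beta_T}{\cosh\beta_0}.
\end{equation}
The backward process runs the reversed protocol with $\beta_p=\beta_T$, and its work is shifted by $-c$.
The theorem of Ref.~\cite{Ohzeki} then reads
\begin{equation}
\frac{P(\Sigma;\beta_0,0\to T)}{P(-\Sigma;\beta_T,T\to0)}=e^{\Sigma}.\label{FT}
\end{equation}
This relation determines the backward distribution.
On the forward distribution it imposes only the normalization $[\langle e^{-\Sigma}\rangle]=1$, which implies the second law $[\langle\Sigma\rangle]\ge0$.

\subsection{Two reference processes}
For a quasi-static process and for a sudden quench, $\Sigma$ is given respectively by
\begin{align}
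A&=\log\frac{Z(\beta_0;\tau)}{Z(\beta_T;\tau)}+c
=\log\frac{\sum_{\mathbf S}\mu_{\beta_0}}{\sum_{\mathbf S}\mu_{\beta_T}},\\
\Sigma_q&=\Delta\beta\,H(\mathbf S_0|\tau)+c=\log\frac{\mu_{\beta_0}}{\mu_{\beta_T}} .
\end{align}
We define the generating functions
\begin{align}
\Omega_N(r)&=N^{-1}\log[\langle e^{r\Sigma}\rangle],\\
\Psi_N(r)&=N^{-1}\log[e^{rA}],
\end{align}
and similarly $B_N(r)$ for $\Sigma_q$.
Since $H=-\sum u_{ij}$, the variable $\Sigma_q$ is a shifted and rescaled binomial variable, and
\begin{equation}
B_N(r)=\frac{N_B}{N}\log\frac{\cosh(\beta_0-r\Delta\beta)\cosh^r\beta_T}{\cosh^{1+r}\beta_0}.\label{B}
\end{equation}
All three functions are convex and vanish at $r=0$ and $r=-1$.

\section{Bounds for performed work}
\subsection{Intermediate path measures}
Let $\rho_t$ stand either for $\pi_{\beta_t}$ of one sample or for $\mu_{\beta_t}$.
In the latter case we include $\tau$ in the state $x$.
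The ratio $w_t=\rho_{t+1}/\rho_t$ is a function of the energy, proportional to $e^{-(\beta_{t+1}-\beta_t)H}$.
Let $Q_0$ be the distribution of the forward trajectory, and define
\begin{equation}
Q_{t+1}=w_t\bigl(H(x_{t+1})\bigr)\,Q_t .
\end{equation}
Each $Q_t$ is a probability measure under which $x_t$ has the distribution $\rho_t$.
Indeed, suppose that this holds at $t$.
The density of $Q_t$ involves only $x_1,\dots,x_t$, so $x_{t+1}$ is still drawn from $P_t$ and also has the distribution $\rho_t$.
The factor $w_t$ turns this distribution into $\rho_{t+1}$.

The total density $W=dQ_T/dQ_0$ equals $e^{A-\Sigma}$ for one sample, and $e^{-\Sigma}$ when $\rho_t=\mu_{\beta_t}$.
In the latter case detailed balance identifies $Q_T$ with the time reversal of the backward process, which gives Eq.~(\ref{FT}) at finite $N$.

Let $g$ be a function of the trajectory with values in $[0,1]$.
Let $g_t(x)$ be its conditional expectation under $Q_t$, given $x_{t+1}=x$.
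Then $0\le g_t\le1$ and
\begin{equation}
Q_t(g)=\rho_t(g_t),\qquad Q_{t+1}(g)=\rho_{t+1}(g_t).\label{step}
\end{equation}
Thus one step distinguishes the path measures no better than it distinguishes the two equilibrium states.

\subsection{Monotone protocols}
Let $\Delta\beta>0$, fix a real number $E$, and let $g_*$ be the indicator of $H<E$.
(For $\Delta\beta<0$, take the indicator of $H>E$.)
Monotonicity of the protocol gives, for every $t$ and at every state,
\begin{equation}
(g_t-g_*)\bigl(w_t(H)-w_t(E)\bigr)\le0 .
\end{equation}
Put $D_t=Q_t(g)-\rho_t(g_*)$.
By Eq.~(\ref{step}),
\begin{equation}
D_{t+1}=\rho_t\bigl(w_t(H)(g_t-g_*)\bigr)\le w_t(E)D_t .
\end{equation}
Hence $D_T\le kD_0$ with $k=\prod_tw_t(E)$.
In terms of $W_q=\rho_T/\rho_0$, the function $g_*$ is the indicator of $W_q>k$, so this inequality reads
\begin{equation}
Q_T(g)-kQ_0(g)\le\rho_0\bigl((W_q-k)_+\bigr).
\end{equation}
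We choose $g$ to be the indicator of $W>k$ and obtain
\begin{equation}
Q_0\bigl((W-k)_+\bigr)\le\rho_0\bigl((W_q-k)_+\bigr).\label{hockey}
\end{equation}
As $E$ varies, $k$ takes every positive value.
Both $W$ and $W_q$ have mean one.
For positive variables with equal means, the inequalities (\ref{hockey}) imply the same inequality for every convex function \cite{SS}.
We apply this to one sample, and use Jensen's inequality for the lower bound.
We arrive at our first result.

\emph{On every graph, for every sample, monotone protocol and admissible dynamics, and for every convex function $\phi$ on $(0,\infty)$,}
\begin{equation}
\phi(e^{-A})\le\langle\phi(e^{-\Sigma})\rangle\le\langle\phi(e^{-\Sigma_q})\rangle .\label{main}
\end{equation}
\emph{After the average $[\cdots]$, the right-hand side is an explicit binomial sum.}

The upper bound is attained when the spins do not move.
The proof used only the invariance of $\pi_{\beta_t}$ and the exponential form of $w_t$.
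It therefore applies to annealed importance sampling on any monotone geometric path.
The convex order is preserved by sums of independent variables \cite{SS}.
Consequently, for any number of runs, annealing cannot increase the variance of the estimated ratio of partition functions, or the bias of the estimated free energy, beyond those of plain importance sampling.

\subsection{Generating function and second law}
The function $z^{-r}$ is concave for $-1\le r\le0$ and convex otherwise.
Equation (\ref{main}) thus yields
\begin{equation}
\begin{aligned}
\Psi_N\le\Omega_N\le B_N&\qquad(r\ge0\ \text{or}\ r\le-1),\\
B_N\le\Omega_N\le\Psi_N&\qquad(-1\le r\le0).
\end{aligned}\label{between}
\end{equation}
The choice $\phi(z)=(1-e^sz)_+$ bounds the tail by a binomial tail,
\begin{equation}
\mathrm{Pr}(\Sigma\ge s+1)\le\frac{e}{e-1}\,\mathrm{Pr}(\Sigma_q>s).
\end{equation}
The choice $\phi(z)=-\log z$ gives
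\begin{equation}
[A]\le[\langle\Sigma\rangle]\le c-N_B\Delta\beta\tanh\beta_0 .\label{second}
\end{equation}

Here $[A]$ is the Kullback--Leibler (KL) divergence between the gauge-averaged distributions of $\tau$ at $\beta_0$ and $\beta_T$.
Suppose that the graph contains $n_\square$ bond-disjoint square plaquettes.
The products of $\tau_{ij}$ around them are gauge invariant and independent, and each equals $+1$ with probability $q_t=(1+\tanh^4\beta_t)/2$.
Discarding all other information can only reduce the divergence, so
\begin{equation}
[A]\ge n_\square\Bigl(q_0\log\frac{q_0}{q_T}+(1-q_0)\log\frac{1-q_0}{1-q_T}\Bigr).
\end{equation}
On a hypercubic lattice of dimension $d\ge2$ we may take $n_\square\sim N/4$.
Equality in the second law was not expected in Ref.~\cite{Ohzeki}, and we see that it fails by an extensive amount for every dynamics.

\subsection{Arbitrary protocols}
Gauge symmetry gives an explicit bound even without monotonicity.
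Take $\rho_t=\mu_{\beta_t}$, let $\Phi$ be the standard normal distribution function, and define $\theta_t$ by $\Phi(\theta_t)=e^{\beta_t}/(2\cosh\beta_t)$.
We can realize $u_{ij}$ as the sign of $G_{ij}+\theta_t$, with independent standard normal $G_{ij}$.
After averaging over $\mathbf S$ and $\xi$, the function $g_t$ becomes a test between two Gaussian vectors whose means are a distance $\lambda_t=\sqrt{N_B}\,|\theta_{t+1}-\theta_t|$ apart.
The Neyman--Pearson lemma and Eq.~(\ref{step}) give
\begin{equation}
\Phi^{-1}(Q_{t+1}(g))\le\Phi^{-1}(Q_t(g))+\lambda_t .
\end{equation}
With $\lambda=\sum_t\lambda_t$, the difference $Q_T(g)-kQ_0(g)$ is therefore at most $\sup_a\{\Phi(a+\lambda)-k\Phi(a)\}$.
This supremum is the mean of $(e^{\lambda G-\lambda^2/2}-k)_+$ for a standard normal $G$.
Hence $e^{-\Sigma}$ is below $e^{\lambda G-\lambda^2/2}$ in the convex order.
In particular, for every protocol and admissible dynamics,
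\begin{equation}
[\langle\Sigma\rangle]\le\frac{\lambda^2}{2},\qquad N\Omega_N(r)\le r(r+1)\frac{\lambda^2}{2},
\end{equation}
where $r\ge0$ or $r\le-1$.

\section{Converse of fluctuation theorem}
\subsection{Large deviation}
From now on the graph is a cube of side $L$ in $\mathbb Z^d$, $d\ge2$, with free boundaries.
A star denotes the Legendre transform.
We say that $X/N$ has the rate function $J$ if it satisfies the large-deviation principle with speed $N$ \cite{DZ}.
Let $B=\lim B_N$.
By Cram\'er's theorem, $\Sigma_q/N$ has the rate function $B^*$.
We prove in Appendix~\ref{AP1} that $\Psi=\lim\Psi_N$ exists and that $A/N$ has the rate function $\Psi^*$.

This section establishes our main result.

\emph{Fix $\beta_0\ne\beta_T$ and a function $\Omega:\mathbb R\to\mathbb R$.
There are monotone protocols and admissible dynamics, one for each $L$, with $\Omega_N(r)\to\Omega(r)$ for all $r$, if and only if $\Omega$ is convex and}
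\begin{equation}
\begin{aligned}
\Psi\le\Omega\le B&\qquad(r\ge0\ \text{or}\ r\le-1),\\
B\le\Omega\le\Psi&\qquad(-1\le r\le0).
\end{aligned}\label{complete}
\end{equation}
\emph{They can be chosen so that $\Sigma/N$ has the rate function $J=\Omega^*$.}

Necessity follows from Eq.~(\ref{between}).
For sufficiency, let $\Omega$ be convex and satisfy Eq.~(\ref{complete}).
Then $\Omega(0)=\Omega(-1)=0$, so that $J(s)\ge\max(0,-s)$.

\subsection{Dynamics with a conserved label}
For each sample, choose finitely many weights $\kappa_\alpha(E)\ge0$ with $\sum_\alpha\kappa_\alpha(E)=1$ for every energy $E$.
Cut $[0,1]$ into intervals of lengths $\kappa_\alpha(H(\mathbf S|\tau))$, and label the state by the interval $\alpha$ that contains $\xi$.
Let $P_t$ redraw the state from equilibrium at $\beta_t$, conditioned on its label.
This kernel satisfies detailed balance.
All our choices of weights will depend on the sample only through its density of states, so the kernel is also gauge invariant.

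Take equally spaced $\beta_t$ and let $T\to\infty$ at fixed $N$.
Given $\tau$ and $\alpha$, the successive energies are bounded and independent.
Their means are $-\partial_\beta\log Z_\alpha(\beta_t)$, where $Z_\alpha(\beta)=\sum_{\mathbf S}\kappa_\alpha e^{-\beta H}$.
Hence $Y$ converges in probability to $\log\{Z_\alpha(\beta_0)/Z_\alpha(\beta_T)\}$.

We call $(\tau,\alpha)$ a \emph{piece}.
Its forward mass, backward mass and level are
\begin{equation}
m_0=\sum_{\mathbf S}\kappa_\alpha\mu_{\beta_0},\quad
m_T=\sum_{\mathbf S}\kappa_\alpha\mu_{\beta_T},\quad
v=\log\frac{m_0}{m_T}.
\end{equation}
The limiting distribution of $\Sigma$ puts the mass $m_0$ at $v$ for each piece.
Therefore $[\langle e^{r\Sigma}\rangle]$ converges to
\begin{equation}
M_N(r)=\sum_{\text{pieces}}m_0e^{rv}=\sum_{\text{pieces}}m_Te^{(1+r)v}.\label{M}
\end{equation}
A whole sample is a piece of level $A$.
A \emph{shell}, meaning all states of one sample with one energy, is a piece of level $\Sigma_q$.
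Multiplying the weights of a piece by a constant does not change its level.

For a single sample this construction already shows that Eq.~(\ref{main}) is complete.
Suppose that a distribution of $\Sigma$ satisfies it.
By Strassen's theorem \cite{Strassen}, there is a coupling in which $e^{-\Sigma}$ is the conditional mean of $e^{-\Sigma_q}$ given $\Sigma$.
Divide the range of $\Sigma$ into short intervals $\alpha$, and let $\kappa_\alpha(E)$ be the probability of $\alpha$ given $H=E$.
Each level then lies in its own interval, so the given distribution is a limit of work distributions.

For the disorder average this argument is not available, because a piece cannot mix different samples.
We proceed in two steps.
We first reserve pieces that produce the desired rare events, and then divide the rest so that it does not contribute more than they do.

\subsection{Reserved pieces}
Let $J(s)<\infty$ and $\delta>0$.
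We claim that, for large $N$, there is a family of pieces, using total weight at most one in each shell, such that
\begin{equation}
|v-Ns|<N\delta,\qquad\sum m_0\ge e^{-N(J(s)+2\delta)} .\label{supply}
\end{equation}
Let $a_+$ be the right derivative of $\Psi$ at $0$, and $a_-$ its left derivative at $-1$.
Put $b_+=B'(0)$ and $b_-=B'(-1)$.
Convexity and Eq.~(\ref{complete}) give $b_-\le a_-\le a_+\le b_+$.
There are four cases.

(i) $s\ge b_+$ or $s\le b_-$.
Take the shells with $|\Sigma_q-Ns|<N\delta$.
Their forward mass is at least $e^{-NB^*(s)-o(N)}$.
The supremum defining $B^*(s)$ can be restricted to $r\ge0$ or to $r\le-1$, where $\Omega\le B$.
Hence $B^*(s)\le J(s)$.

(ii) $a_-\le s\le a_+$.
Take the whole samples with $|A-Ns|<N\delta$.
Their forward mass is at least $e^{-N\Psi^*(s)-o(N)}$.
The supremum defining $\Psi^*(s)$ can be restricted to $-1\le r\le0$, where $\Omega\le\Psi$.
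Hence $\Psi^*(s)\le J(s)$.

(iii) $a_+<s<b_+$.
Since $\Psi^*(a_+)=0$, the event $|A-Na_+|<N\delta$ has forward mass $e^{-o(N)}$.
The event $|\Sigma_q-Nb_+|\ge N\delta$ has exponentially small forward mass.
The shells satisfying both $|A-Na_+|<N\delta$ and $|\Sigma_q-Nb_+|<N\delta$ therefore have forward mass $e^{-o(N)}$.
In each sample that contains such shells, give them weight one, and give all other shells a common weight $\vartheta$.
As $\vartheta$ goes from $0$ to $1$, the level of this piece moves continuously from within $N\delta$ of $Nb_+$ to within $N\delta$ of $Na_+$.
For some $\vartheta$ it is within $N\delta$ of $Ns$.
Since $J(s)\ge0$, the claim follows.

(iv) $b_-<s<a_-$.
We have $\Psi^*(a_-)=-a_-$, and a sample has $m_T=m_0e^{-A}$.
Thus every event $|A-Na_-|<N\delta$ has backward mass $e^{-o(N)}$.
Under $\mu_{\beta_T}$, the variable $\Sigma_q/N$ concentrates exponentially at $b_-$.
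The construction of (iii) now gives pieces with $|v-Ns|<N\delta$ and backward mass $e^{-o(N)}$.
Their forward mass is at least $e^{N(s-\delta)-o(N)}$, and $J(s)\ge-s$.

This proves Eq.~(\ref{supply}).
Choose a sequence $s_1,s_2,\dots$ that is dense in the interval where $J$ is finite.
Let $n=n_N\to\infty$ and $\delta=\delta_N\to0$ so slowly that $n\le N$ and that Eq.~(\ref{supply}) holds for $s_1,\dots,s_n$.
Scale down the weights of the $k$th family until its forward mass is exactly
\begin{equation}
\frac1{2n}\,e^{-N(J(s_k)+2\delta_N)}.\label{reserved}
\end{equation}
The scaling factor is at most $1/(2n)$, so these reserved pieces together use at most half of each shell.
Since $rs_k-J(s_k)\le\Omega(r)$, they contribute at most $e^{N\Omega(r)+o(N)}$ to $M_N(r)$.

\subsection{Remaining pieces}
In each sample, the remainder keeps at least half of both masses.
Its level $A'$ therefore satisfies $|A'-A|\le\log2$.
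Let $s_+$ and $s_-$ be the slopes of supporting lines of $\Omega$ at $0$ and $-1$.
Then $s_-\le s_+$ and
\begin{equation}
rs_+\le\Omega(r),\qquad(1+r)s_-\le\Omega(r)\label{tangent}
\end{equation}
for all $r$.
Put $I=[Ns_-,Ns_+]$.

If $A'\notin I$, we make the remainder a single piece.
If $A'\in I$, we remove the shells with levels outside $I$ as follows.
Suppose that a remaining shell has a level above $I$.
Because the level of the remainder is at most $Ns_+$, another remaining shell has a level below $Ns_+$.
Withdraw weight from these two shells in the proportion that forms a piece of level $Ns_+$.
During the withdrawal the level of the remainder is continuous and nonincreasing.
Continue until one of the two shells is exhausted or this level reaches $Ns_-$.
In the latter event, make the whole remainder one piece and stop.
A shell below $I$ is treated in the same way, with the two ends of $I$ exchanged.

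Each step keeps the level of the remainder in $I$, and either exhausts a shell or ends the procedure.
After finitely many steps no shell outside $I$ is left.
We take whatever remains of each shell as a separate piece.
Every unreserved piece is then of one of three types:
(a) it has level $Ns_+$ or $Ns_-$;
(b) it is part of one shell and has its level in $I$;
(c) it is the entire remainder of a sample and has its level outside $I$.

The forward masses sum to at most one, and so do the backward masses.
By Eqs.~(\ref{M}) and (\ref{tangent}), the pieces with $r(v-Ns_+)\le0$ contribute at most $e^{N\Omega(r)}$ to $M_N(r)$.
The same holds for the pieces with $(1+r)(v-Ns_-)\le0$.
Consider a piece that satisfies neither condition.

If $r>0$ or $r<-1$, its level lies outside $I$, so it is of type (c).
All pieces of this type contribute at most $2^{|r|}e^{N\Psi_N(r)}$, and $\Psi\le\Omega$ in this range.
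If $-1<r<0$, its level lies in the interior of $I$, so it is of type (b).
All pieces of this type contribute at most $e^{NB_N(r)}$, and $B\le\Omega$ in this range.
For $r=0$ or $r=-1$ there is no such piece.
Including the reserved pieces, we obtain for every $r$
\begin{equation}
M_N(r)\le e^{N\Omega(r)+o(N)}.\label{upper}
\end{equation}

\subsection{Rate function}
For each $N$, choose $T$ so large that two conditions hold.
The true moment $[\langle e^{r\Sigma}\rangle]$ is within a factor of two of $M_N(r)$ for $|r|\le N$.
Each event $|\Sigma/N-s_k|<2\delta_N$, $k\le n_N$, has at least half the probability (\ref{reserved}).
Both are possible because $\Sigma$ is bounded and converges in distribution as $T\to\infty$.

Equation (\ref{upper}) gives $\limsup\Omega_N\le\Omega$.
The exponential Chebyshev inequality then gives the large-deviation upper bound with the rate function $J$.
A closed convex function on $\mathbb R$ is continuous on the interval where it is finite.
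Since the $s_k$ are dense there, the reserved pieces give the large-deviation lower bound on every open set, and also
\begin{equation}
\liminf\Omega_N(r)\ge\sup_k\{rs_k-J(s_k)\}=\Omega(r).
\end{equation}
This completes the proof.

Together with Eq.~(\ref{FT}), which fixes the backward process, convexity and Eq.~(\ref{complete}) thus exhaust the constraints on the limiting generating functions.
No further restriction can hold for all admissible dynamics.

\section{Heat-bath dynamics}
\subsection{Rate function and fluctuation theorem}
The dynamics of \S V are not local.
We now turn to the usual heat-bath dynamics, in which each spin is updated at rate one.
Its generator and Dirichlet form are
\begin{equation}
\mathcal Lf=\sum_i(\pi_if-f),\qquad\mathcal E(f)=\sum_i\pi_\beta(\mathrm{Var}_if),
\end{equation}
where $\pi_i$ and $\mathrm{Var}_i$ are the equilibrium mean and variance given all spins except $S_i$.
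We take $\beta(t)=\beta_0+\Delta\beta\,t/\mathcal T$ for $0\le t\le\mathcal T$, and $Y=\int\dot\beta H\,dt$.
This process is the limit, as $T\to\infty$, of the admissible dynamics $P_t=\exp(\mathcal T\mathcal L/T)$.
Hence Eqs.~(\ref{FT}) and (\ref{main}) apply.

Appendix~\ref{AP1} shows that, for every finite $\mathcal T$, the limit $\Omega_{\mathcal T}=\lim\Omega_N$ exists and $\Sigma/N$ has the rate function $\Omega_{\mathcal T}^*$.
The symmetry
\begin{equation}
J(s;\beta_0,0\to\mathcal T)=J(-s;\beta_T,\mathcal T\to0)-s
\end{equation}
of Ref.~\cite{Ohzeki} therefore holds for this dynamics without any assumption.

\subsection{Quasi-static limit}
Below, $C$ denotes constants that depend only on $d$ and $\beta_m=\max(\beta_0,\beta_T)$.
Fix a sample, and put $h=H-\pi_\beta(H)$.
Since $\partial_\beta(\beta F)=\pi_\beta(H)$, we have $\Sigma-A=\int_0^{\mathcal T}\dot\beta h\,dt$.
Define $U_t$ by
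\begin{equation}
\pi_{\beta(t)}(\mathbf S)U_t(\mathbf S)=\Bigl\langle e^{r\int_0^t\dot\beta h\,dt'}\,\delta_{\mathbf S_t,\mathbf S}\Bigr\rangle .
\end{equation}
Detailed balance and $\partial_t\pi_\beta=-\dot\beta h\pi_\beta$ give $\partial_tU=\mathcal LU+(1+r)\dot\beta hU$, with $U_0=1$.
It follows that
\begin{equation}
\frac{d}{dt}\pi_\beta(U^2)=-2\mathcal E(U)+(1+2r)\dot\beta\,\pi_\beta(hU^2).
\end{equation}
Using $\pi_\beta(U)\le\pi_\beta(U^2)^{1/2}$ at the final time, we find
\begin{multline}
\log\langle e^{r(\Sigma-A)}\rangle\\
\le\int_0^{\mathcal T}\sup_f\Bigl\{\bigl(r+\tfrac12\bigr)\dot\beta\,\pi_\beta(hf^2)-\mathcal E(f)\Bigr\}dt,\label{FK}
\end{multline}
where the supremum is over $\pi_\beta(f^2)=1$.

We prove in Appendix~\ref{AP2} that, for such $f$ and every integer $\ell\ge1$,
\begin{equation}
|\pi_\beta(hf^2)|\le N\varepsilon_\ell(\beta)+\sqrt{N\Gamma_\ell\,\mathcal E(f)},\label{static}
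\end{equation}
where $\int_0^{\beta_m}\varepsilon_\ell\,d\beta\le C\ell^{-1/2}$ and $\Gamma_\ell\le e^{C\ell^{d-1}}$.
Inserting this in Eq.~(\ref{FK}) and maximizing over the value of $\mathcal E(f)$, we obtain
\begin{equation}
\frac1N\log\langle e^{r(\Sigma-A)}\rangle\le\frac{C|r+\frac12|}{\sqrt\ell}+\frac{C(r+\frac12)^2\Gamma_\ell}{\mathcal T}.
\end{equation}
For large $\mathcal T$, choose the largest $\ell$ with $e^{C\ell^{d-1}}\le\sqrt{\mathcal T}$, and otherwise choose $\ell=1$.
A lower bound follows from $\log\langle e^{r(\Sigma-A)}\rangle\ge r\langle\Sigma-A\rangle$ and $0\le\langle\Sigma-A\rangle\le\log\langle e^{\Sigma-A}\rangle$.
Both bounds are uniform in the sample, so they survive the average with the weight $e^{rA}$.
We reach our last result.

\emph{For heat-bath dynamics, for all $L$, all real $r$ and all $\mathcal T\ge2$,}
\begin{equation}
|\Omega_N(r)-\Psi_N(r)|\le\frac{C(1+r^2)}{(\log\mathcal T)^{1/(2d-2)}} .\label{slow}
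\end{equation}

The limits $N\to\infty$ and $\mathcal T\to\infty$ thus commute, even if the protocol crosses a phase transition.
Likewise $[\langle\Sigma\rangle]-[A]\le CN(\log\mathcal T)^{-1/(2d-2)}$, so the lower bound in Eq.~(\ref{second}) is reached per spin.
This justifies, at the level of generating functions, the passage in Ref.~\cite{Ohzeki} from the work to the free energy difference.

\section{Conclusion}
We have described the work statistics that annealing from the Nishimori line can produce.
On any graph they lie between those of the free energy difference and those of a binomial variable.
On the hypercubic lattice every convex generating function between these extremes occurs.
The fluctuation theorem then determines the backward statistics.
Heat-bath dynamics obeys a large-deviation principle at every speed, and slow annealing reaches the quasi-static extreme uniformly in the size.

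The converse uses nonlocal dynamics, an auxiliary variable, and a number of steps that may grow with $N$.
We have not determined which generating functions remain attainable with single-spin updates alone.
Nor do we claim that the exponent in Eq.~(\ref{slow}) is optimal.

\appendix
\section{Existence of rate functions}\label{AP1}
Let $X$ be either $A$, or $\Sigma$ for heat-bath dynamics of fixed duration $\mathcal T$.
We use the standard method of approximation by independent blocks \cite{DZ}.
Here $\tau$ has its original product distribution.

Place $\lfloor L/\ell\rfloor^d$ disjoint cubes of side $\ell$ in the lattice, and delete all bonds that are not inside one of them.
For large $L$, the number $n$ of deleted bonds is at most $CN/\ell$.
A tilde denotes quantities of the reduced system.
The variable $\tilde X$ is a sum of independent, identically distributed bounded variables.
By Cram\'er's theorem, $\tilde X/N$ has a convex rate function $J_\ell$.

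For $X=A$ we have $|X-\tilde X|\le Cn$ for every $\tau$.
For $X=\Sigma$, describe a history by $\tau$, the initial spins, the update times and the updated values.
On the same history, again $|X-\tilde X|\le Cn$.
The initial Gibbs weights of the two systems differ by a factor of at most $e^{2\beta_0n}$.
Their update probabilities lie in $[e^{-C},1]$, and differ only at the ends of deleted bonds.
Hence the densities of a history differ by a factor of at most $e^{C(n+R)}$, where $R$ counts the updates at these sites.

In both systems $R$ is a Poisson variable with mean at most $2n\mathcal T$.
Thus $R>aN$ has probability at most $\{C\mathcal T/(a\ell)\}^{aN}$ for $a>0$.
Given $\epsilon>0$ and $M<\infty$, it follows that, for all large $\ell$ and then all large $N$,
\begin{multline}
\mathrm{Pr}(|X/N-s|<\delta)\\
\le e^{\epsilon N}\,\widetilde{\mathrm{Pr}}(|\tilde X/N-s|<\delta+\epsilon)+e^{-MN}.
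\end{multline}
The same inequality holds with the two systems exchanged.

Put $I_N(s,\delta)=-N^{-1}\log\mathrm{Pr}(|X/N-s|<\delta)$ and $j_\ell(s,\delta)=\inf_{|s'-s|<\delta}J_\ell(s')$.
Take $\epsilon<\delta$, and let first $N\to\infty$, then $\ell\to\infty$, and finally $\epsilon\to0$ and $M\to\infty$.
The two inequalities give
\begin{align}
\liminf_NI_N(s,\delta)&\ge\limsup_\ell j_\ell(s,3\delta)\notag\\
&\ge\limsup_NI_N(s,4\delta).
\end{align}
As $\delta\to0$, all three expressions therefore increase to one limit $J(s)$.
It is convex, because each $j_\ell$ is convex in $s$.

Equality of these lower and upper local rates gives the weak large-deviation principle (Theorem 4.1.11 of Ref.~\cite{DZ}).
It is the full principle, since $X/N$ is bounded.
Varadhan's lemma shows that the generating function converges to $J^*$.
As $J$ is convex and lower semicontinuous, it is the Legendre transform of this limit.

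\section{Block estimate}\label{AP2}
We prove Eq.~(\ref{static}).
The idea of comparing with local equilibrium in blocks goes back to Refs.~\cite{Holley,GPV}.
Divide the lattice into boxes $b$ with sides between $\ell$ and $2\ell$, using a single box if $L<\ell$.
At most $2d|b|/\ell$ bonds leave $b$.
Let $H_b$ contain the bonds with at least one end in $b$, and let $H_c$ contain the bonds between boxes.
Then $\sum_bH_b=H+H_c$, $|H_b|\le2d|b|$, and $|H_c|\le dN/\ell$.

Write $\pi=\pi_\beta$, let $\pi_b$ be the equilibrium mean given the spins outside $b$, and put $e_b=\pi_b(H_b)$.
We decompose
\begin{equation}
h=\sum_b(H_b-e_b)+\sum_b\bigl(e_b-\pi(e_b)\bigr)-\bigl(H_c-\pi(H_c)\bigr).\label{split}
\end{equation}
The last term is at most $2dN/\ell$ in absolute value.

For the second sum, let $\psi_\eta(\beta)$ be the logarithm of the partition function of $b$ with outside spins $\eta$, and let $\psi(\beta)$ be that with free boundaries.
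Both are convex, $e_b=-\psi_\eta'$, and $|\psi_\eta-\psi|\le2d|\beta||b|/\ell$.
Comparing derivatives with difference quotients of step $z\in(0,1]$, we obtain, for $0\le\beta\le\beta_m$,
\begin{equation}
\psi'(\beta-z)-\frac{C|b|}{z\ell}\le\psi_\eta'(\beta)\le\psi'(\beta+z)+\frac{C|b|}{z\ell}.
\end{equation}
Since $\psi'$ is nondecreasing and $|\psi'|\le d|b|$, the integral of $\psi'(\beta+z)-\psi'(\beta-z)$ over $\beta$ is at most $4zd|b|$.
With $z=\ell^{-1/2}$, the oscillation of $e_b$ over $\eta$ has integral at most $C|b|\ell^{-1/2}$ on $[0,\beta_m]$.
The last two terms of Eq.~(\ref{split}) are thus bounded pointwise by a function $N\varepsilon_\ell(\beta)$ of the required kind.

For the first sum we need the Poincar\'e inequality
\begin{equation}
\mathrm{Var}_bf\le\gamma\sum_{i\in b}\pi_b(\mathrm{Var}_if),\qquad\gamma\le e^{C\ell^{d-1}},\label{gap}
\end{equation}
uniformly in $\tau$ and $\eta$.
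We recall its standard proof by canonical paths \cite{Martinelli}.
Order the sites of $b$ lexicographically.
At most $\omega=d(2\ell)^{d-1}$ bonds join the first $k$ sites to the others.
Given configurations $x$ and $y$, let $x^k$ and $y^k$ be obtained by exchanging their first $k$ spins.
This exchange is a bijection of pairs, and $\pi_b(x)\pi_b(y)\le e^{4\beta\omega}\pi_b(x^k)\pi_b(y^k)$.
Also,
\begin{equation}
\{f(x)-f(y)\}^2\le|b|\sum_k\{f(x^k)-f(x^{k-1})\}^2 .
\end{equation}
Sum this with the weight $\pi_b(x)\pi_b(y)/2$, and use that the product of the two conditional probabilities of a spin is at least $e^{-4d\beta}/4$.
We obtain Eq.~(\ref{gap}) with $\gamma=2(2\ell)^de^{4\beta_m(\omega+d)}$.

Now write the conditional covariance of $H_b$ and $f^2$ with two independent copies, and factorize the difference of the two values of $f^2$.
The Cauchy--Schwarz inequality gives
\begin{equation}
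\bigl|\pi_b\bigl((H_b-e_b)f^2\bigr)\bigr|\le6d|b|\sqrt{\pi_b(f^2)\,\mathrm{Var}_bf}.
\end{equation}
We average with $\pi$, insert Eq.~(\ref{gap}), and sum over the boxes.
Using $\pi(f^2)=1$, $\sum_b|b|^2\le(2\ell)^dN$ and the Cauchy--Schwarz inequality again, we find
\begin{equation}
\sum_b\bigl|\pi\bigl((H_b-e_b)f^2\bigr)\bigr|\le6d\sqrt{(2\ell)^d\gamma N\,\mathcal E(f)} .
\end{equation}
This proves Eq.~(\ref{static}) with $\Gamma_\ell=36d^2(2\ell)^d\gamma$.

\end{document}
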